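\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\title[A short proof of non-vanishing for $D_4$-quartic function fields]{A short proof of non-vanishing for Artin $L$-functions of $D_4$-quartic function fields}
\author{Claude}
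\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahlquist proved that, for large odd $q$, at least $77\%$ of the two-dimensional Artin $L$-functions attached to $D_4$-quartic extensions of $\fq(T)$, ordered by conductor, have a non-zero central value. We give a short, self-contained proof of this theorem.

A field and its flipped field share their $L$-function, so only fields with a small quadratic subfield need to be studied. For these we bound the one-level density from above instead of evaluating it. Positivity then removes every sieve, and the transition range is settled by Riemann's inequality. The final constant is obtained in closed form.
\end{abstract}
\maketitle

\section{Introduction}
Much of what is known about central zeros of $L$-functions comes from averaging over families. For quadratic Dirichlet $L$-functions over $\mathbb{Q}$, \"Ozl\"uk and Snyder \cite{OS} obtained a proportion $15/16$ of non-vanishing under GRH, and Soundararajan \cite{Sound} obtained $7/8$ unconditionally for the characters $\chi_{8d}$. Over $\fq(T)$ central zeros do occur \cite{Li}, but they are rare. Rudnick's one-level density theorem \cite{Rudnick} leads to a proportion of non-vanishing above $94\%$, see \cite{BF}, and a geometric approach is given in \cite{ELS}. Recently, Koymans, Pagano and Shusterman \cite{KPS} reached $100\%$ for $q\equiv 1 \bmod 8$ and odd degree, and Shen \cite{Shen} extended this to the quadratic characters of any fixed function field of odd characteristic.

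This paper concerns a family in which the base field moves, so that those results do not apply. Let $k=\fq(T)$ with $q$ odd. A quartic extension $L/k$ is called $D_4$-quartic if its Galois closure has group $D_4$, and geometric if its constant field is $\fq$. Let $K$ be the quadratic subfield of a $D_4$-quartic field $L$, and put
\[
P_{L/K}(s)=\zeta_L(s)/\zeta_K(s),\qquad C(L)=\abs{\Disc(L)}/\abs{\Disc(K)}.
\]
These are the $L$-function and the norm of the conductor of the two-dimensional irreducible representation of $D_4$. For $X=q^{2n}$, let $\cF(X)$ be the set of isomorphism classes of pairs $(L,K)$ with $L$ geometric and $C(L)=X$. Following work of Durlanik \cite{Durlanik} over $\mathbb{Q}$, Ahlquist \cite[Theorem 1.1]{A} proved a proportion $77\%$ of non-vanishing in $\cF(X)$ for large $q$. Our purpose is to give a simpler proof.

\begin{theorem}\label{main}
For odd prime powers $q$, we have
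\[
\liminf_{X=q^{2n}\to\infty}\frac{\#\{(L,K)\in\cF(X): P_{L/K}(1/2)\neq 0\}}{\#\cF(X)}\ \geq\ \frac{35}{36}-\frac{7\log 2}{24}-\cO\Big(\frac1{\log q}\Big),
\]
with an absolute implied constant. Since $35/36-(7\log 2)/24=0.77005\ldots$, the left-hand side is at least $0.77$ once $q$ exceeds an absolute constant.
\end{theorem}

The theorem follows from two propositions. For $1\leq j\leq n/2$, let $\cK_j$ be the set of quadratic extensions $K/k$ with $\abs{\Disc(K)}=q^{2j}$. If $K\in\cK_j$ has class number $h_K$, put
\[
H_K=\frac{2h_K}{q-1}\,q^{2n-3j+2}.
\]
This is an upper bound for the number of quadratic extensions $L/K$ with $\abs{\Disc(L/K)}=q^{2n-2j}$. Let $V_K$ be the number of these extensions for which $\zeta_L/\zeta_K$ vanishes at $s=1/2$.

\begin{prop}\label{countprop}
Let $q\geq 2^{16}$. For each $1\leq j\leq n/2$ we have
\begin{equation}\label{sumH}
\sum_{K\in\cK_j}H_K=4X\big(1+\cO(q^{-1/2})\big).
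\end{equation}
Moreover, $\#\cF(X)\geq 2nX\big(1-\cO(q^{-1/2}+n^{-1})\big)$.
\end{prop}

\begin{prop}\label{vanishprop}
Let $q\geq 2^{16}$. As $n\to\infty$ we have, uniformly for $1\leq j\leq n/2$ and $K\in\cK_j$,
\[
\frac{2V_K}{H_K}\leq R\Big(2-\frac{3j}{n}\Big)+\cO\Big(\frac1{\log q}\Big)+o(1),
\]
where
\[
R(\sigma)=\frac1\sigma-\frac12+\frac{\tau^2}{2\sigma^2}-\frac{\tau^3}{24\sigma^2},\qquad \tau=\max\{\sigma-1,0\}.
\]
\end{prop}

The framework is that of \cite{A}. From there we take the fibration over $K$, the extension of Rudnick's method to Hecke characters of $K$, the resulting support $2-3j/n$, and the idea of letting the test function vary with $j/n$. Counting with the flipped field is due to Altu\u{g}, Shankar, Varma and Wilson \cite{ASVW}, and the passage from low-lying zeros to non-vanishing follows \cite{OS}. The saving comes from the following three changes.

First, we apply the flip to central zeros rather than to character sums. A field and its flip have the same $L$-function, and one of the two has $\abs{\Disc(K)}\leq X^{1/2}$. This classical fact replaces the whole analysis of large subfields in \cite[Section 5]{A}, including the rogue splitting types.

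Second, we never sieve. Allowing discriminants with square factors can only increase a sum of non-negative terms, and for large $q$ it costs little. Likewise, a union bound replaces the inclusion-exclusion of \cite{Friedrichsen} and \cite[Section 3]{A} in the count of fields.

Third, we prove only an upper bound for the one-level density. Without the sieve, each average trace of Frobenius is given, up to small errors, by a single Riemann--Roch remainder, see \eqref{traceformula}. Riemann's inequality bounds this remainder in exactly the direction we need, for each $K$ separately. This replaces the matching of main terms and the extraction of the phase transition in \cite[Section 4]{A}.

We do not recover the asymptotic formulae for $\#\cF(X)$ and for the one-level density which are also proved in \cite{A}. Theorem \ref{main} does not need them, and no result of \cite{A} is used below.

\subsection{Outline}
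Section \ref{prelim} states the textbook facts that we use and constructs the flipped field. Proposition \ref{countprop} is proved in Section \ref{counting}. In Section \ref{density} we bound the one-level density. In Section \ref{nonvanishing} we insert a test function built from a piecewise linear function, and deduce Proposition \ref{vanishprop} and Theorem \ref{main}.

\subsection{Conventions}
We assume throughout that $q\geq 2^{16}$, since Theorem \ref{main} is trivial for bounded $q$. Constants implied by $\cO$ and $\ll$ are absolute. Terms $o(1)$ refer to the limit $n\to\infty$ with $q$ fixed, and are uniform in all other parameters. All fields lie in a fixed separable closure of $k$. Primes include those above infinity, divisors are written additively, and $\abs{A}=q^{\deg A}$. The norm from $K$ to $k$, of elements or of divisors, is denoted by $\Nm$.

\section{Preliminaries}\label{prelim}
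For the facts quoted in this section, see \cite[Chapters 5, 7, 9 and 11]{Rosen}. Clifford's theorem is \cite[Theorem 1.6.13]{Stichtenoth}, conductors are treated in \cite[Chapter VI]{Serre}, and class field theory in \cite[Chapter XIII]{Weil}.

\subsection{Function fields and quadratic characters}
Let $K$ be a function field with constant field $\fq$, genus $g$ and class number $h$. Its divisor class group $\Cl$ has $h$ elements of each degree, and $\#\Cl[2]\leq 4^g$. A class $c$ contains $(q^{\ell(c)}-1)/(q-1)$ effective divisors, where by the theorems of Riemann--Roch and Clifford
\begin{equation}\label{RR}
\begin{aligned}
\ell(c)&\geq \deg c+1-g, &&\text{with equality if }\deg c>2g-2,\\
\ell(c)&\leq 1+\tfrac12\deg c &&\text{if } 0\leq\deg c\leq 2g-2.
\end{aligned}
\end{equation}
For $b\in\mathbb{Z}$, let $a_b$ be the number of effective divisors of degree $b$. In the variable $u=q^{-s}$,
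\[
\zeta_K(s)=\sum_{b\geq 0}a_bu^b=\frac{P_K(u)}{(1-u)(1-qu)},
\]
and by Weil's theorem $P_K(u)$ is a product of $2g$ factors $1-\sqrt q\,e^{i\theta}u$ with $\theta$ real. In particular,
\begin{equation}\label{classno}
hq^{-g}=P_K(1/q)\in[2^{-g},2^g].
\end{equation}
The curve of $K$ has $\Pi_d=\sum_{\deg P\mid d}\deg P$ points over $\mathbb{F}_{q^d}$. If $[K:k]=2$, then
\begin{equation}\label{PNT}
\Pi_d=q^d+1+\cO(gq^{d/2})\qquad\text{and}\qquad \Pi_d\leq 2(q^d+1).
\end{equation}

To $\alpha\in K^*/(K^*)^2$ we attach the character $\chi_\alpha$. We have $\chi_\alpha(P)=0$ if $v_P(\alpha)$ is odd, and otherwise $\chi_\alpha(P)=\pm1$ according to whether or not $\alpha$ is a square in the completion at $P$. It is extended multiplicatively to effective divisors, and we identify the group of these characters with $K^*/(K^*)^2$. The conductor $\mathfrak f(\chi_\alpha)=\Disc(K(\sqrt\alpha)/K)$ is the sum of the primes with $v_P(\alpha)$ odd. The elements of $\fq^*$ give the two \emph{constant} characters, $1$ and $\eta(A)=(-1)^{\deg A}$.

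For non-constant $\chi=\chi_\alpha$, the quotient $\zeta_{K(\sqrt\alpha)}/\zeta_K$ is the polynomial
\[
\cL(u,\chi)=\sum_{A\geq 0}\chi(A)u^{\deg A}=\prod_{\theta}\big(1-\sqrt q\,e^{i\theta}u\big),
\]
with $N=2g-2+\deg\mathfrak f(\chi)$ real angles $\theta$. Dividing the functional equations of the two zeta functions gives
\begin{equation}\label{FE}
\cL(u,\chi)=(qu^2)^{N/2}\cL\big(1/(qu),\chi\big).
\end{equation}
Thus $e^{-iN\phi/2}\cL(q^{-1/2}e^{i\phi},\chi)$ is an even function of $\phi$, so a central zero has even order. Put $t_m(\chi)=\sum_\theta e^{2im\theta}$ for $m\geq1$. Taking logarithms in the Euler product gives the explicit formula
\begin{equation}\label{explicit}
-q^mt_m(\chi)=\sum_{\deg P\mid 2m}\chi(P)^{2m/\deg P}\deg P.
\end{equation}

For a divisor $A$, let $\cX(A)=\{\chi_\alpha:\dv\alpha\equiv A \bmod 2\}$. The map $\alpha\mapsto[(A-\dv\alpha)/2]$ sends $\cX(A)$ onto the set of classes $c$ with $2c=[A]$. Two elements have the same image exactly when their quotient is a constant times a square. Hence, as in \cite{CDO},
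\begin{equation}\label{sizeX}
\#\cX(A)=2\,\#\{c\in\Cl: 2c=[A]\}\leq 2\cdot 4^g.
\end{equation}

We need two facts from class field theory. The first is that $\cX(0)=\mathrm{Hom}(\Cl,\{\pm1\})$. The second is Hilbert's reciprocity law $\prod_P(\alpha,\beta)_P=1$ for $\alpha,\beta\in K^*$. Here the symbol $(\alpha,\beta)_P\in\{\pm1\}$ is symmetric, and it equals $\chi_\alpha(P)^{v_P(\beta)}$ when $v_P(\alpha)$ is even.

\subsection{$D_4$-fields and the flipped field}
Let $K/k$ and $L=K(\sqrt\alpha)/K$ be quadratic extensions, not necessarily geometric. If $\Nm\alpha=\alpha\bar\alpha$ is a square in $K$, then $L/k$ is Galois. Otherwise $L$ is $D_4$-quartic, $K$ is its only quadratic subfield, and its isomorphism class consists of the two fields $K(\sqrt\alpha)$ and $K(\sqrt{\bar\alpha})$. The next lemma is well known, cf.\ \cite[Section 2]{ASVW}.

\begin{lemma}\label{flip}
There is an involution $(L,K)\mapsto(L',K')$ on the isomorphism classes of $D_4$-quartic extensions of $k$ such that
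\[
P_{L'/K'}=P_{L/K},\qquad C(L')=C(L),\qquad \abs{\Disc(K)}\,\abs{\Disc(K')}\leq C(L).
\]
The last relation is an equality if $\Nm\Disc(L/K)$ is squarefree.
\end{lemma}
\begin{proof}
Put $x=\sqrt\alpha$ and $y=\sqrt{\bar\alpha}$. The Galois closure of $L$ is $k(x,y)$, and its group consists of the eight signed permutations of $x,y$. The four reflections form two conjugacy classes, so $k(x,y)$ contains two isomorphism classes of non-Galois quartic fields. They are represented by $L=k(x)$ and $L'=k(x+y)$, and we have $K'=k(xy)=k(\sqrt{\Nm\alpha})$.

Induce the quadratic characters of $L/K$ and of $L'/K'$ to $k$. In both cases the central element $(x,y)\mapsto(-x,-y)$ acts as $-1$, so both induced representations equal the irreducible representation $\rho$ of dimension two. Artin $L$-functions are invariant under induction, whence $P_{L/K}(s)=L(s,\rho)=P_{L'/K'}(s)$. By the formula for the conductor of an induced representation,
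\[
\abs{\mathfrak f(\rho)}=\abs{\Disc(K)}\,\abs{\Nm\Disc(L/K)}=C(L),
\]
and likewise for $L'$. Finally, $\Disc(K')$ is the squarefree effective divisor which is congruent modulo $2$ to $\dv\Nm\alpha$, and hence to $\Nm\Disc(L/K)$. This gives the remaining claims.
\end{proof}

\section{Counting $D_4$-quartic fields}\label{counting}
From now on, for $K\in\cK_j$ with $1\leq j\leq n/2$, we write
\[
g=j-1,\qquad r=n-j,\qquad \kappa=\frac{h_K}{q-1},\qquad H=H_K=2\kappa q^{2r+1-g}.
\]
By the Riemann--Hurwitz formula, $g$ is the genus of $K$.

\subsection{An enlarged family of quadratic extensions}
For $b\in\mathbb{Z}$, define
\[
\cH_b=\{(A,\chi): A\geq0,\ \deg A=2b,\ \chi\in\cX(A)\}.
\]
We do not require $A$ to be squarefree. The pairs in $\cH_r$ with $A$ squarefree correspond to the quadratic extensions of $K$ with discriminant of degree $2r$.

\begin{lemma}\label{pairs}
We have $\#\cH_r=H(1-q^{g-1-2r})$. The divisor $\Nm A$ is squarefree for all but $\cO\big(Hq^{-1}(1+nq^{2j-n})\big)$ of the pairs $(A,\chi)\in\cH_r$.
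\end{lemma}
\begin{proof}
Let $E$ be effective of degree $2d\leq 2r$. By \eqref{sizeX}, the number of pairs in $\cH_r$ with $A\geq E$ is
\[
2\sum_{\deg c=r}\frac{q^{\ell(2c-[E])}-1}{q-1}.
\]
For $E=0$ this gives the first claim, by \eqref{RR} and $r>g$. In general, \eqref{RR} bounds it by
\[
2\kappa\big(q^{2r-2d+1-g}+q^{r-d+1}\big)=H\big(q^{-2d}+q^{2j-n-1-d}\big).
\]
If $\Nm A$ is not squarefree, then $A\geq E$, where $E$ is either twice a prime of $K$ or the pullback of a prime of $k$. There are $\cO(q^d)$ such $E$ of degree $2d$ by \eqref{PNT}. Summing over $1\leq d\leq r$ gives the second claim.
\end{proof}

\subsection{Averaging the class number}
Much more precise versions of the next lemma are known \cite{HR}, but a rough one is enough.

\begin{lemma}\label{classavg}
For $j\geq1$, we have $\sum_{K\in\cK_j}h_Kq^{-g}=2q^{2j}\big(1+\cO(q^{-1/2})\big)$.
\end{lemma}
\begin{proof}
Consider the $q^{2j+1}$ binary forms $D$ of degree $2j$ over $\fq$. The proportion which are not squarefree is at most $\sum_Q\abs{Q}^{-2}\ll 1/q$, where $Q$ runs over the primes of $k$. Each $K\in\cK_j$ equals $k(\sqrt{D(T,1)})$ for exactly $(q-1)/2$ squarefree forms. Hence $\#\cK_j=2q^{2j}(1+\cO(1/q))$.

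For any $D$, let $(D/Q)$ be the Legendre symbol of $D(T,1)$ modulo $Q$, or that of $D(1,0)\in\fq$ if $Q$ is infinite. Extend it multiplicatively to effective divisors $B$ of $k$, and put
\[
Y(D)=\sum_{0<\deg B\leq j}\frac{(D/B)}{\abs B}.
\]
For squarefree $D$ we have $P_K(u)=\sum_B(D/B)u^{\deg B}$, and the coefficient of $u^d$ has absolute value at most $\binom{2g}{d}q^{d/2}$. So \eqref{classno} gives
\[
\abs{h_Kq^{-g}-1-Y(D)}\leq 4^gq^{-(j+1)/2}\leq 1/q.
\]
If $\deg B\leq 2j$, then the forms $D$ are equidistributed modulo $B$. The mean of $(D/B)$ over all forms therefore vanishes unless $B\equiv 0\bmod 2$. If $B_1+B_2\equiv0\bmod 2$, we may write $B_i=B_0+2C_i$ with $B_0,C_1,C_2$ effective. Hence the mean of $Y(D)^2$ over all forms is at most $\zeta_k(2)^3-1\ll 1/q$. By Cauchy--Schwarz, the mean of $\abs{Y(D)}$ over squarefree forms is $\cO(q^{-1/2})$.
\end{proof}

\subsection{Proof of Proposition \ref{countprop}}
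Since $H_K=2q^{2n-2j}h_Kq^{-g}/(1-q^{-1})$, Lemma \ref{classavg} gives \eqref{sumH}.

Now consider the triples $(K,A,\chi_\alpha)$ with $K\in\cK_j$ for some $1\leq j<n/2$, with $(A,\chi_\alpha)\in\cH_r$, and with $\Nm A$ squarefree. As $\sum_{j<n/2}(1+nq^{2j-n})\ll n$, Lemma \ref{pairs} and \eqref{sumH} show that their number is
\[
M=2nX\big(1+\cO(q^{-1/2}+n^{-1})\big).
\]
For such a triple, $L=K(\sqrt\alpha)$ has $\Disc(L/K)=A$. The field $k(\sqrt{\Nm\alpha})$ has discriminant $\Nm A$, of degree $2r>2j$, so it is not contained in $K$. Thus $L$ is $D_4$-quartic, with $C(L)=X$. Distinct triples give distinct fields, so we obtain at least $M/2$ isomorphism classes, all with $\abs{\Disc(K)}<X^{1/2}$.

By Lemma \ref{flip}, their flips have $\abs{\Disc(K')}=q^{2r}>X^{1/2}$, so they give at least $M/2$ further classes. As $0<j,r<n$, both steps are ramified in each of the towers $L/K/k$ and $L'/K'/k$. All these fields are therefore geometric, and $\#\cF(X)\geq M$.\qed

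\section{The one-level density: an upper bound}\label{density}
We fix $K\in\cK_j$ and keep the notation of Section \ref{counting}. Put
\[
\epsilon=\frac{8\log 2}{\log q}\leq\frac12,\qquad \nu=(1-\epsilon)n,\qquad \sigma=2-\frac{3j}n\in\Big[\frac12,2\Big).
\]
Exactly $2a_b$ pairs in $\cH_b$ have a constant character, namely $(2B,1)$ and $(2B,\eta)$ with $B$ effective of degree $b$. Let $\cH_b^*$ be the set of the remaining pairs. We shall prove the following bound, whose right-hand side is the symplectic prediction of Katz and Sarnak \cite{KS}.

\begin{prop}\label{onelevel}
Let $\Phi(\theta)=\sum_{\abs m\leq\sigma\nu}w_me^{2im\theta}$, where $0\leq w_m=w_{-m}\leq w_0$. Then
\[
\frac1H\sum_{(A,\chi)\in\cH_r^*}\ \sum_\theta\Phi(\theta)\leq\big(2+o(1)\big)nw_0-\sum_{\abs m\leq\nu}w_m,
\]
where $\theta$ runs over the angles of $\cL(u,\chi)$.
\end{prop}

\subsection{Reciprocity and the functional equation}
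For $m\geq1$ and $b\in\mathbb{Z}$, define
\[
s_m(A,\chi)=2m\sum_{\substack{\deg P=2m\\ P\not\leq A}}\chi(P),\qquad S_m(b)=\sum_{(A,\chi)\in\cH_b}s_m(A,\chi).
\]
The next lemma is the duality behind \cite{Rudnick} and \cite[Section 4]{A}; see also \cite{FF}. For the enlarged family it is an exact identity.

\begin{lemma}\label{duality}
If $b=g-1+m-r$, then $S_m(r)=q^{r-b}S_m(b)$.
\end{lemma}
\begin{proof}
We claim that for a prime $P$ and an effective divisor $A$ with $P\not\leq A$,
\begin{equation}\label{recip}
\sum_{\chi\in\cX(A)}\chi(P)=\sum_{\psi\in\cX(P)}\psi(A).
\end{equation}
If $[A]\notin2\Cl$, the left-hand sum is empty. The right-hand sum vanishes too, since $\cX(P)$ is stable under $\cX(0)$ and some $\omega\in\cX(0)$ has $\omega(A)=-1$. The case $[P]\notin2\Cl$ is symmetric. In the remaining case, the two sums have equally many terms by \eqref{sizeX}. Moreover, for any $\chi_\alpha\in\cX(A)$ and $\chi_\beta\in\cX(P)$, Hilbert reciprocity gives
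\[
1=(\alpha,\beta)_P\prod_{P'\neq P}(\beta,\alpha)_{P'}=\chi_\alpha(P)\chi_\beta(A).
\]
This proves \eqref{recip}.

If $P\leq A$, the right-hand side of \eqref{recip} is zero. Hence, for every integer $d$, the sum $S_m(d)$ is the coefficient of $u^{2d}$ in
\[
2m\sum_{\deg P=2m}\ \sum_{\psi\in\cX(P)}\cL(u,\psi).
\]
Each $\psi$ here has conductor $P$, so it satisfies \eqref{FE} with $N/2=g-1+m=r+b$. Comparing the coefficients of $u^{2r}$ in \eqref{FE} proves the lemma.
\end{proof}

\subsection{The Riemann--Roch remainder}
For $b\in\mathbb{Z}$, put $\Delta_b=a_b-\kappa q^{b+1-g}$.

\begin{lemma}\label{remainder}
For all $b\in\mathbb{Z}$, we have $\Delta_b\geq-\kappa$ and $\Delta_b\ll4^gq^{\min\{b/2,\,g\}}$.
\end{lemma}
\begin{proof}
Applying \eqref{RR} to each class of degree $b$ gives $a_b\geq\kappa(q^{b+1-g}-1)$. Thus $\Delta_b\geq-\kappa$, with equality for $b>2g-2$. Since $\kappa q^{1-g}\ll2^g$ by \eqref{classno}, the second bound holds for $b>2g$, and also for $b<0$, where $a_b=0$. For $0\leq b\leq2g$, note that
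\[
\sum_{d\geq0}\Delta_du^d=\frac{P_K(u)}{(1-u)(1-qu)}-\frac{\kappa q^{1-g}}{1-qu}
\]
converges for $\abs u<1$, as its coefficients are eventually constant. The right-hand side is $\cO(4^g)$ on the circle $\abs u=q^{-1/2}$, and Cauchy's estimate finishes the proof.
\end{proof}

From this lemma, \eqref{classno} and \eqref{sizeX}, we obtain the crude bounds
\begin{equation}\label{crude}
a_b\ll4^gq^b,\qquad \#\cH_b\ll16^gq^{2b},\qquad \kappa\geq2^{-g}q^{g-1},\qquad H\geq2^{-g}q^{2r}.
\end{equation}

\subsection{Proof of Proposition \ref{onelevel}}
Let $1\leq m\leq\sigma\nu$ and $b=g-1+m-r$. As $2r-g=\sigma n+1$, we have
\begin{equation}\label{range}
b-r<m+g-2r<-\epsilon\sigma n\leq-\epsilon n/2.
\end{equation}
In particular $b<r$. For $(A,\chi)$ in $\cH_r$ or $\cH_b$, we have
\begin{equation}\label{primesum}
s_m(A,\chi)=\begin{cases}
q^{2m}+\cO(nq^m)&\text{if $\chi$ is constant,}\\
-q^m\big(t_m(\chi)+1\big)+\cO(nq^{2m/3})&\text{otherwise.}
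\end{cases}
\end{equation}
Indeed, the primes in $A$, which include those in $\mathfrak f(\chi)$, have total degree at most $2n$. Constant characters equal $1$ at primes of even degree, so the first case follows from \eqref{PNT}. For the second, apply \eqref{PNT} in \eqref{explicit}. The primes with $\deg P\mid m$ contribute $\Pi_m+\cO(n)=q^m+\cO(nq^{m/2})$. The other primes of degree less than $2m$ have degree at most $2m/3$, and contribute $\cO(q^{2m/3})$.

We sum \eqref{primesum} over $\cH_r$ and over $\cH_b$. In the second sum we use $\abs{t_m(\chi)}\leq N\leq2n$. This gives
\begin{align*}
S_m(r)&=2q^{2m}a_r-q^m\sum_{\cH_r^*}\big(t_m(\chi)+1\big)+\cO\big(nq^ma_r+nq^{2m/3}H\big),\\
S_m(b)&=2q^{2m}a_b+\cO\big(nq^m\#\cH_b\big).
\end{align*}
By Lemma \ref{duality},
\[
\sum_{\cH_r^*}\big(t_m(\chi)+1\big)=2q^m\big(a_r-q^{r-b}a_b\big)+\cO\big(nq^{-m/3}H+na_r+nq^{r-b}\#\cH_b\big).
\]
Here $a_r-q^{r-b}a_b=\Delta_r-q^{r-b}\Delta_b$ and $2q^{m+r-b}=H/\kappa$. We also have $\Delta_r\ll4^gq^g$, and $\#\cH_r^*=\#\cH_r-2a_r=H(1+\cO(8^gq^{-r}))$. Dividing by $H$ and using \eqref{crude}, we arrive at
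\begin{equation}\label{traceformula}
\frac1H\sum_{\cH_r^*}t_m(\chi)=-1-\frac{\Delta_b}{\kappa}+\cO\Big(nq^{-m/3}+n\,32^g\big(q^{m+g-2r}+q^{-r}\big)\Big).
\end{equation}

We have $32^g\leq6^n$, $r\geq n/2$ and $q^{-\epsilon n/2}=16^{-n}$. By \eqref{range}, the error in \eqref{traceformula} is therefore $\cO(nq^{-m/3}+2^{-n})$. By Lemma \ref{remainder}, the main term $-1-\Delta_b/\kappa$ is never positive. If $m\leq\nu$, then $b/2-g=(m-n)/2\leq-\epsilon n/2$, and the same lemma gives
\[
\Delta_b/\kappa\ll8^gq^{1+b/2-g}\ll q\,2^{-n}.
\]
Finally, $t_m(\chi)\ll q^m$ by \eqref{explicit} and \eqref{PNT}. Altogether,
\begin{equation}\label{tracebound}
\frac1H\sum_{\cH_r^*}t_m(\chi)\leq-\mathbf 1_{m\leq\nu}+\cO\big(\min\{q^m,nq^{-m/3}\}+q\,2^{-n}\big).
\end{equation}
Splitting at $q^m=n^{3/4}$, we see that these errors sum over $m\leq\sigma\nu$ to $\cO(n^{3/4}+qn2^{-n})=o(n)$. The numbers $t_m(\chi)$ are real by \eqref{explicit}, so
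\[
\sum_\theta\Phi(\theta)=Nw_0+2\sum_{1\leq m\leq\sigma\nu}w_mt_m(\chi).
\]
Since $N\leq2n$, $\#\cH_r^*\leq H$ and $0\leq w_m\leq w_0$, the proposition follows from \eqref{tracebound}.\qed

\section{Non-vanishing at the central point}\label{nonvanishing}

\subsection{Proof of Proposition \ref{vanishprop}}
As in \cite[Appendix A]{ILS}, we take the test function to be a square. Let $\tau=\max\{\sigma-1,0\}$, and let $\lambda(x)=(2x-\tau)/4$ on $[0,\tau)$ and $\lambda(x)=0$ elsewhere. Put
\[
f(x)=\mathbf 1_{[0,\sigma)}(x)+\lambda(x)-\lambda(x-1),\qquad
\Phi(\theta)=\Big\lvert\sum_{d\in\mathbb{Z}}f(d/\nu)e^{2id\theta}\Big\rvert^2.
\]
Then $f$ is non-negative and vanishes outside $[0,\sigma)$. The coefficients of $\Phi$ are $w_m=\sum_df(d/\nu)f((d+m)/\nu)$, and $w_m\leq w_0$ by Cauchy--Schwarz. So Proposition \ref{onelevel} applies.

Let $\chi$ be the character of an extension counted by $V_K$. Then $\cL(u,\chi)$ has the angle $0$ at least twice, and $\cL(u,\eta\chi)=\cL(-u,\chi)$ has the angle $\pi$ at least twice. Both $(\mathfrak f(\chi),\chi)$ and $(\mathfrak f(\chi),\eta\chi)$ lie in $\cH_r^*$. Since $\Phi\geq0$ and $\Phi(\pi)=\Phi(0)=\sum_mw_m$, Proposition \ref{onelevel} gives
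\begin{equation}\label{detect}
\frac{4V_K}{H}\,\Phi(0)\leq\big(2+o(1)\big)nw_0-\Phi(0)+2\sum_{m>\nu}w_m.
\end{equation}

The terms in \eqref{detect} are Riemann sums. From $\int\lambda=0$ and $\int\lambda^2=\tau^3/48$ we get $\int f=\sigma$ and $\int f^2=\sigma+\tau^3/24$. Moreover,
\[
\iint_{y-x>1}f(x)f(y)\,dx\,dy=\iint_{0<x<y<\tau}\big(1+\lambda(x)\big)\big(1-\lambda(y)\big)\,dx\,dy=\frac{\tau^2}2-\frac{\tau^3}{12},
\]
because $\lambda(x)-\lambda(y)=(x-y)/2$, while $\lambda(x)\lambda(y)$ integrates to $\frac12(\int\lambda)^2=0$. On its support, $f$ is bounded and has at most three linear pieces, each of bounded slope. Hence, uniformly in $\sigma$,
\[
\Phi(0)=\nu^2\sigma^2+\cO(n),\qquad w_0=\nu\Big(\sigma+\frac{\tau^3}{24}\Big)+\cO(1),\qquad \sum_{m>\nu}w_m=\nu^2\Big(\frac{\tau^2}2-\frac{\tau^3}{12}\Big)+\cO(n).
\]
We divide \eqref{detect} by $2\Phi(0)$ and use $n/\nu=1+\cO(\epsilon)$. This gives $2V_K/H\leq R(\sigma)+\cO(\epsilon)+o(1)$.\qed

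\subsection{Proof of Theorem \ref{main}}
Let $V(X)$ be the number of $(L,K)\in\cF(X)$ with $P_{L/K}(1/2)=0$. By Lemma \ref{flip}, each of these is equal to, or is the flip of, a $D_4$-quartic class $(L_0,K_0)$ with
\[
C(L_0)=X,\qquad P_{L_0/K_0}(1/2)=0,\qquad \abs{\Disc(K_0)}\leq X^{1/2}.
\]
So $V(X)$ is at most twice the number of such classes. If $K_0/k$ is ramified, then $K_0\in\cK_j$ with $1\leq j\leq n/2$, and the class consists of two of the extensions counted by $V_{K_0}$. Otherwise $K_0=\mathbb{F}_{q^2}(T)$, and $\Disc(L_0/K_0)$ is one of the $\cO(X)$ effective divisors of degree $n$ over $\mathbb{F}_{q^2}$. By \eqref{sizeX}, each of these is the discriminant of at most two extensions.

By \eqref{sumH} and Proposition \ref{vanishprop}, and since $R$ is continuous on $[1/2,2]$, we conclude that
\[
V(X)\leq\sum_{1\leq j\leq n/2}\ \sum_{K\in\cK_j}V_K+\cO(X)\leq2nX\bigg(\int_0^{1/2}R(2-3x)\,dx+\cO\Big(\frac1{\log q}\Big)+o(1)\bigg).
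\]
The integral equals
\begin{align*}
\frac13\int_{1/2}^2R(\sigma)\,d\sigma&=\frac13\bigg(\int_{1/2}^2\Big(\frac1\sigma-\frac12\Big)d\sigma+\int_1^2\frac{(\sigma-1)^2}{2\sigma^2}\,d\sigma-\int_1^2\frac{(\sigma-1)^3}{24\sigma^2}\,d\sigma\bigg)\\
&=\frac13\bigg(\Big(2\log2-\frac34\Big)+\Big(\frac34-\log2\Big)-\frac{3\log2-2}{24}\bigg)=\frac{7\log2}{24}+\frac1{36}.
\end{align*}
As $\log2<0.6932$, this is less than $0.22997$. Dividing by the lower bound for $\#\cF(X)$ in Proposition \ref{countprop} proves the theorem.\qed

\begin{remark}
Taking $\lambda=0$ gives the Fej\'er kernel and the proportion $1-(\log2)/3=0.7689\ldots$, which falls just short of $77\%$. In \cite[Section 6]{A} this gap is closed by numerical integration with Vanderkam's optimal test functions, which gives $77.04\%$. The linear correction $\lambda$ is enough to pass $77\%$, and keeps the computation elementary.
\end{remark}

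\end{document}
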